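\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}

\begin{document}

\title[Graphs that are locally reflection graphs]{Graphs that are locally reflection graphs of spherical Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C25, 05C75, 20F55}
\keywords{Local recognition of graphs, Coxeter groups}

\begin{abstract}
We study connected graphs in which every neighborhood is the commuting reflection graph of some spherical Coxeter group. If this group has rank at least $8$ at one vertex, the graph is itself a reflection graph, and $8$ is optimal. In arbitrary rank only finitely many exceptions are not locally chordal, and exactly twelve in the crystallographic case. We deduce, for every spherical Coxeter group, whether its uncolored reflection graph is determined by its local graphs.
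\end{abstract}

\maketitle

\section{Introduction}

A local recognition theorem identifies a connected graph from its local graphs, the subgraphs induced on the neighborhoods of its vertices. Classical examples concern locally polar graphs \cite{BH}, locally Kneser graphs \cite{H80}, \cite{H87} and locally cotriangular graphs \cite{HS}; see \cite{Br}, \cite{J} for recent work on the Kneser case.

The \emph{reflection graph} of a spherical (that is, finite) Coxeter group has the reflections as vertices, two of them being adjacent if they commute. Gramlich, Hall and Straub \cite{GHS}, building on \cite{S}, treated the local recognition of these graphs for irreducible Weyl groups. There the local graphs are prescribed, and the vertices are colored by root length. We drop all of these assumptions. Call a graph \emph{locally spherical} if each of its local graphs is isomorphic to the reflection graph of some spherical Coxeter group. The group may be reducible or non-crystallographic, it may depend on the vertex, and no coloring is given. Recall that a graph is \emph{chordal} if it has no induced cycle of length at least $4$.

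\begin{maintheorem}
A connected locally spherical graph $\Gamma$ satisfies one of the following.
\begin{itemize}
\item $\Gamma$ is the reflection graph of a spherical Coxeter group.
\item $\Gamma$ is one of the twelve graphs of Table~\ref{exceptions}.
\item $\Gamma$ is locally the reflection graph of type $H_4$. Such graphs exist, have diameter at most $8$, and are finite in number.
\item All local graphs of $\Gamma$ are chordal and come from groups of rank at most $7$.
\end{itemize}
In particular, if a single local graph comes from a group of rank at least $8$, then $\Gamma$ is a reflection graph. For rank $7$ there are infinitely many counterexamples.
\end{maintheorem}

We name a reflection graph by its type and write products by juxtaposition. The disconnected reflection graphs are $I_2(m)$ ($m\geqslant3$), $A_3$, $H_3$ and $D_4$. Each is a disjoint union of cliques of equal size, and we call them \emph{thin}. A graph is \emph{locally like} another one if the same uncolored graphs occur as local graphs in both.

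\begin{corollary}\label{recognition}
Let $\Delta$ be a connected reflection graph. Consider, up to isomorphism, the connected graphs that are locally like $\Delta$.
\begin{itemize}
\item There are exactly three if $\Delta$ is $A_6$, $A_7$, $D_7$, $D_8$, $E_6$ or $E_8$, and exactly two if $\Delta$ is $A_2A_4$ or $A_3D_5$. They are distinguished by their sizes.
\item There are infinitely many finite ones if $\Delta$ is $A_4$, $A_5$, $B_3$, $B_4$, $D_5$, $D_6$, $F_4$, $H_4$ or $A_1B_3$, if $\Delta=XY$ with $X,Y$ thin, or if $\Delta=A_1^aX$ where $X$ is thin with components of size at least $a$.
\item In every other case, in particular in rank at least $9$, the only one is $\Delta$.
\end{itemize}
\end{corollary}

The recognition of the irreducible simply laced types is known \cite{BH}, \cite{H80}, \cite{H87}, \cite{HS}, \cite{GHS}, and so is the colored recognition of $B_n$ \cite{GHS}. We use these results, as stated in Theorem~\ref{known}. Varying local graphs were allowed before by Hall and Shult \cite{HS}, for a class of cotriangular graphs, and by Blokhuis and Brouwer \cite{BB}, for the pair $A_4$, $A_2^2$. What is new here is the treatment of arbitrary products, of arbitrary mixtures of types, and of the types that are not simply laced in the absence of colors. For instance, the colors in \cite{GHS} turn out to be superfluous for $B_n$ with $n\geqslant5$ and necessary for $B_3$.

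One question remains open: we do not enumerate the graphs that are locally $H_4$, and we know only one of them. This affects neither the crystallographic case, nor the rank bound, nor Corollary~\ref{recognition}.

Section~\ref{structure} reduces the problem to essentially irreducible local graphs, and Section~\ref{results} proves the Main Theorem. The last section derives Corollary~\ref{recognition}.

\section{Reflection graphs and their local recognition}

Graphs are simple and may be infinite. Sets of vertices are identified with induced subgraphs. Adjacency is written $\perp$, and $x^\perp$ and $S^\perp$ are the neighborhood of a vertex and the common neighborhood of a set. For a vertex $v$ of a subgraph $X$ we put $X_v=X\cap v^\perp$.

Every graph is the join, written $+$, of its \emph{factors}, the subgraphs induced on the components of its complement. We say that it \emph{is a join} if it has at least two factors. A vertex forming a factor by itself is \emph{central}, and the other factors are \emph{proper}. For $x\perp v$ let $[x]_v$ be the factor of $v^\perp$ containing $x$. The factors of $\{v,x\}^\perp$ are those of $([x]_v)_x$ together with the factors of $v^\perp$ other than $[x]_v$.

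A vertex $w$ \emph{dominates} $v$ if $w$ is a central vertex of $v^\perp$. Two vertices that dominate each other are \emph{twins}. The \emph{double} $\Lambda[K_2]$ of a graph $\Lambda$ arises by replacing each vertex with a pair of twins.

For root systems see \cite{Hum}. Distinct reflections commute exactly when their roots are orthogonal, so the factors of a reflection graph belong to the irreducible components of the group. The graph $A_n$ is the Kneser graph $K(n+1,2)$, and $D_n=A_{n-1}[K_2]$. The graph $B_n=C_n$ consists of $D_n$, whose vertices are called \emph{long}, and a clique of \emph{short} vertices $1,\dots,n$, where $i$ is adjacent to the long vertices over the pairs not containing $i$. For $n\geqslant3$ the long vertices are those that have a twin. The thin graphs are
\[
I_2(2k+1)=(2k+1)K_1,\quad I_2(2k)=kK_2,\quad A_3=3K_2,\quad H_3=5K_3,\quad D_4=3K_4 .
\]
They include $A_2$, $B_2$ and $G_2\cong A_3=D_3$. The remaining irreducible reflection graphs other than $A_1$ have the following local graphs.
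\begin{equation}\label{local}
\begin{array}{l|l@{\qquad}l|l}
A_n,\ n\geqslant4 & A_{n-2} & E_6 & A_5\\
D_n,\ n\geqslant5 & A_1D_{n-2} & E_7 & D_6\\
B_n,\ n\geqslant3,\text{ short} & B_{n-1} & E_8 & E_7\\
B_n,\ n\geqslant4,\text{ long} & A_1B_{n-2} & F_4 & B_3\\
B_3,\text{ long} & A_1^2 & H_4 & H_3
\end{array}
\end{equation}

\begin{lemma}\label{facts}
Let $v$ be a vertex of an irreducible reflection graph $X\neq A_1$.
\begin{itemize}
\item[(a)] If $X$ is thin, or $X=B_3$ and $v$ is long, then $X_v$ is complete. Otherwise $X_v$ has a unique proper factor, the \emph{core} $X_v^\circ$, and at most one further vertex, which is then the twin of $v$ in $X$.
\item[(b)] If $v$ has a core, then all vertices of $X$ are within distance $2$ of $v$, and only $v$ and its possible twin are adjacent to all of $X_v^\circ$.
\item[(c)] Suppose that a non-central vertex $w$ of any reflection graph dominates $u$. Then $u,w$ are twins in one proper factor, or $u$ is long and $w$ is short in a factor $B_3$.
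\item[(d)] A reflection graph is chordal if and only if it is $A_1^a$ or $A_1^aY$, with $a\geqslant0$ and $Y$ thin or $Y=B_3$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is read off from \eqref{local}. For the classical types (b) is clear from the models. In the other types the core has corank $1$, which gives the second claim. Moreover, two non-commuting reflections lie in a parabolic subgroup $A_2$, $B_2$ or $I_2(5)$. The roots orthogonal to it form a system $A_2^2$, $A_5$, $E_6$ in $E_6$, $E_7$, $E_8$, and a system of rank $2$ in $F_4$ and $H_4$. This gives the first claim.

In (c), a non-neighbor of $w$ is a non-neighbor of $u$. So $u,w$ lie in one factor and (a) applies. The graphs in (d) are clearly chordal. Any other reflection graph has two proper factors or contains $A_4$ or $B_2^2$, and so has an induced cycle of length $4$ or $5$.
\end{proof}

Let $\mathcal S_{2n}$ be the graph on the vectors of a symplectic space $\mathbb F_2^{2n}$ that are not perpendicular to a fixed non-zero vector. Let $\mathcal N_8^-(2)$ be the graph on the non-singular vectors of the orthogonal space $O_8^-(2)$, and $\mathcal N_6^+(3)$ the graph on one class of non-singular points of $O_6^+(3)$. In each case adjacency is perpendicularity. The graph $\mathcal N_6^+(3)$ is locally $E_6$; see \cite{HS}.

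\begin{theorem}\label{known}
Let $\Gamma$ be a connected graph.
\begin{itemize}
\item[(a)] \textup{\cite{H87}} If $\Gamma$ is locally $A_n$ with $n\geqslant6$, then $\Gamma\cong A_{n+2}$.
\item[(b)] \textup{\cite{H80}} $\Gamma$ is locally $A_4$ if and only if it is $A_6$, the Conway--Smith graph $\mathcal P_{63}$ or the Hall graph $\mathcal P_{65}$.
\item[(c)] \textup{\cite{BH}} $\Gamma$ is locally $A_5$ if and only if it is $A_7$, $E_6$ or $\mathcal S_6$. It is locally $E_7$ if and only if it is $E_8$, $\mathcal S_8$ or $\mathcal N_8^-(2)$.
\item[(d)] \textup{\cite{HS}, \cite[Main Theorem]{GHS}} If $\Gamma$ is locally $D_6$, then $\Gamma\cong E_7$.
\item[(e)] \textup{\cite[Theorem 5]{GHS}} Let $n\geqslant5$. If the vertices of $\Gamma$ are colored short and long so that each has the same colored local graph as a vertex of that color in $B_n$, then $\Gamma\cong B_n$.
\end{itemize}
\end{theorem}

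One more graph is needed. Obtain $\mathcal T$ from $K(6,2)$ by adding the ten partitions of the underlying set into two triples, each adjacent to the six pairs contained in its triples.

\begin{table}[ht]
\begin{tabular}{lll}
graphs & sizes & local graphs\\ \hline
$\mathcal T$ & $25$ & $A_4$ and $A_2^2$\\
$\mathcal P_{63}$, $\mathcal P_{65}$ & $63$, $65$ & $A_4$\\
$\mathcal S_6$ & $32$ & $A_5$\\
$\mathcal T[K_2]$ & $50$ & $A_1D_5$ and $A_1A_3^2$\\
$\mathcal P_{63}[K_2]$, $\mathcal P_{65}[K_2]$ & $126$, $130$ & $A_1D_5$\\
$\mathcal S_6[K_2]$, $E_6[K_2]$ & $64$, $72$ & $A_1D_6$\\
$\mathcal N_6^+(3)$ & $117$ & $E_6$\\
$\mathcal S_8$, $\mathcal N_8^-(2)$ & $128$, $136$ & $E_7$
\end{tabular}
\medskip
\caption{The twelve exceptional graphs.}\label{exceptions}
\end{table}

\section{Locally spherical graphs}\label{structure}

\begin{lemma}\label{join}
A locally spherical graph that is a join is a reflection graph.
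\end{lemma}

\begin{proof}
Each factor is a factor of the local graph at any vertex outside it. There are finitely many factors because local graphs are finite.
\end{proof}

For the rest of this section $\Gamma$ is connected, locally spherical and not a join.

\subsection{Twins}

\begin{lemma}\label{twins}
Let $R$ be a factor of $q^\perp$ of type $B_n$ with $n\geqslant4$, or of type $D_n$ with $n\geqslant5$, $n\neq6$. Then twins in $R$ are twins in $\Gamma$.
\end{lemma}

\begin{proof}
Call a twin pair of $R$ \emph{split} if it is not a twin pair of $\Gamma$. Suppose that $\{y,y'\}$ is split, say $y'$ does not dominate $y$. Let $w\in R_y^\circ$ and $N(w)=[q]_w$. We claim that
\begin{equation}\label{split}
N(w)_q^\circ=R_w^\circ,\quad\text{and $y,y'$ are twins in this core but not in $N(w)$.}
\end{equation}
Both $y$ and $y'$ lie in $R_w^\circ$, so $y'$ is not central in $\{w,q\}^\perp$. Nor is it central in $\{w,y\}^\perp$. Otherwise the non-central vertex $y'$ of $y^\perp$ would dominate both $q$ and $w$ there. By Lemma~\ref{facts}(c), $q$ and $w$ would be twins in $y^\perp$, whereas $w$ is not central in $\{q,y\}^\perp$.

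So in $w^\perp$ the vertex $y'$ has a non-neighbor adjacent to $q$ and a non-neighbor adjacent to $y$. It has none adjacent to both, being central in $\{q,y\}^\perp$. Hence $q,y,y'$ lie in one factor of $w^\perp$, and \eqref{split} follows.

Let $R=D_n$. Then $N(w)$ has core $D_{n-2}$. As $n\ne6$, twins in a core of $D_n$ are twins in $D_n$. So \eqref{local} and \eqref{split} show that $N(w)$ is $A_5$ or $E_7$. These graphs have no twins, so all pairs in $R_w^\circ$ are split. Further, the twin $w'$ of $w$ in $R$ is central in $\{w,q\}^\perp$ and therefore lies outside $N(w)$. Thus $w'$ dominates $w$, and by symmetry $\{w,w'\}$ is not split. In the graph $K(n,2)$ of twin pairs, then, a walk starting at a split pair alternates between split pairs and others. This is impossible, since every vertex lies on a pentagon.

Let $R=B_n$. For a short $s\in R_y^\circ$ the factor $N(s)$ has core $B_{n-1}$, and \eqref{split} forces $n=4$ and $N(s)=F_4$. So all twin pairs in $R_s$ are split. Repeating the argument with these pairs gives $N(s)=F_4$ for all four short vertices $s$.

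Now take a long $w\in R_y^\circ$. The core $R_w^\circ\cong B_2$ consists of $y,y'$ and two short vertices $s,s'$. So $N(w)$ is $B_3$ or $B_4$, and in both cases one edge of the core is a twin pair of $N(w)$. By \eqref{split} it is $\{s,s'\}$. Hence $s'$ is central in $\{w,s\}^\perp$, that is, $s'$ dominates $w$ in $s^\perp$. But $s',w\in N(s)=F_4$, contrary to Lemma~\ref{facts}(c).
\end{proof}

\subsection{Reducible local graphs}

Let $P$ be a proper factor of $x^\perp$ and $v\in x^\perp\setminus P$. Then $P$ is a factor of $\{x,v\}^\perp$. So either $P$ is a factor of $v^\perp$, or $P$ is the core of $[x]_v$ at $x$. In the second case we say that $v$ \emph{absorbs} $P$. A vertex absorbs at most one factor of $x^\perp$.

\begin{lemma}\label{absorb}
If $x^\perp$ has at least two proper factors, then each of them is absorbed by some vertex.
\end{lemma}

\begin{proof}
Let $P,Q$ be distinct proper factors, and suppose that no vertex absorbs $Q$. Put $B=Q^\perp$. Then
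\begin{equation}\label{stable}
Q\text{ is a factor of }v^\perp,\text{ so }v^\perp\subseteq Q\cup B,\qquad\text{for all }v\in\{x\}\cup(x^\perp\setminus Q).
\end{equation}

Fix $p\in P$. Let $q\in Q$ and $R=[x]_q$. We show that $R\subseteq B$. If $q$ does not absorb $P$, then $R\subseteq p^\perp$, and so $R\subseteq[x]_p\subseteq B$ by \eqref{stable}. Suppose that $q$ absorbs $P$. A vertex of $R\cap Q$ lies in $R_x\setminus P$, so it is a twin of $x$ in $R$. It therefore lies with $x$ in the core $R_p^\circ$, and hence in $[x]_p$, contrary to \eqref{stable}. Thus $R\cap Q=\emptyset$. All vertices of $R$ are within distance $2$ of $x$ in $R$, so \eqref{stable} again gives $R\subseteq B$.

Since $q^\perp\subseteq R\cup x^\perp$, it follows that $q^\perp\setminus Q=B$ for every $q\in Q$. Also $B=R\cup(x^\perp\setminus Q)$ is connected, because $R$ is connected or contained in $p^\perp$.

For $v\in B$ let $X=X(v)$ be the factor of $v^\perp$ containing $Q$. Suppose that $C=X\cap B$ is not empty, and take non-adjacent $q,q'\in Q$. They have a common neighbor in $X$, so one of them, say $q$, has a core in $X$. Now $X_q=Q_q+C$, and $C$ contains no twin of $q$ because $C\subseteq q'^\perp$. Hence $C=X_q^\circ$, and $q'$ contradicts Lemma~\ref{facts}(b).

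Therefore $v^\perp=X(v)+B_v$. For adjacent $v,v'\in B$ this gives $X(v)\subseteq v'^\perp$, so $X(v)\subseteq X(v')$, and equality holds by symmetry. As $B$ is connected, $X(v)=X(x)=Q$ for all $v\in B$. Thus $Q\cup B$ contains all neighbors of its vertices, and $\Gamma=Q+B$ is a join, a contradiction.
\end{proof}

\begin{proposition}\label{product}
If $x^\perp$ has at least two proper factors, then it is $A_2^2$ or $A_1A_3^2$.
\end{proposition}

\begin{proof}
Let $P,Q$ be distinct proper factors. Observe first that
\begin{equation}\label{spread}
\text{if $u$ absorbs $P$, then so does every }u'\in\{x,u\}^\perp\setminus[x]_u,
\end{equation}
because $[x]_u\subseteq u'^\perp$. In particular, if a vertex outside $Q$ absorbs $P$, then all vertices of $Q$ do. So by Lemma~\ref{absorb} some $q\in Q$ absorbs $P$, and likewise some $p\in P$ absorbs $Q$.

Consider any such $p,q$, and put $R=[x]_q$ and $U=[x]_p$. Write $R_x=P\cup R'$ and $U_x=Q\cup U'$, where $R'$ and $U'$ consist of the possible twin of $x$ in $R$ and in $U$. The factor $F$ of $\{p,q\}^\perp$ containing $x$ is a factor of both $R_p$ and $U_q$. Hence $F_x\subseteq R_x\cap U_x\subseteq R'\cup U'$ has at most two vertices. So $F\neq D_4$, and neither $R$ nor $U$ is $D_6$. By Lemma~\ref{twins}, $R'$ and $U'$ consist of twins of $x$ in $\Gamma$, which lie outside $P\cup Q$. Therefore $F_x\subseteq R'\cap U'$.

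Now \eqref{local} and Lemma~\ref{facts} leave four possibilities:
\begin{itemize}
\item $F=\{x\}$ and $R=B_3$, with $x$ short and $p$ long;
\item $F=B_2$ and $R=B_4$, with $x$ and $p$ long;
\item $F=A_2$ and $R=A_4$;
\item $F=A_3$ and $R=D_5$.
\end{itemize}
The same list applies to $U$ and $q$, so $U\cong R$.

In the first two cases $P$ consists of two long vertices and two short vertices $t,t'$ of $R$, and $R=P\cup R_t\cup R_{t'}$. The list holds for every vertex of $P$ that absorbs $Q$, so $t$ does not absorb $Q$. Since $R_t$ is irreducible and contains $x$, we get $R_t\subseteq[x]_t\subseteq Q^\perp$. The same holds for $t'$. Hence $R\subseteq Q^\perp$, and every vertex of $Q$ absorbs $P$. But by symmetry the two short vertices of $U$ in $Q$ do not absorb $P$, a contradiction.

In the last two cases $R'=U'=F_x$, and $P+Q+F_x$ is $A_2^2$ or $A_1A_3^2$. By \eqref{spread}, any further vertex of $x^\perp$ would absorb both $P$ and $Q$. So there is none.
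\end{proof}

\subsection{Non-chordal local graphs}

Call $x$ a \emph{hub} if $x^\perp$ is not chordal. The \emph{type} of a vertex is the join of the proper factors of its local graph. By Lemma~\ref{facts}(d) and Proposition~\ref{product}, the type of a hub is one of
\begin{equation}\label{types}
A_n,\ B_n\ (n\geqslant4),\quad D_n\ (n\geqslant5),\quad E_6,\ E_7,\ E_8,\ F_4,\ H_4,\quad A_2^2,\ A_3^2 .
\end{equation}

\begin{lemma}\label{domination}
A vertex that dominates a hub $z$, or is dominated by $z$, is a twin of $z$.
\end{lemma}

\begin{proof}
A vertex dominating a hub is itself a hub, so it suffices to treat the set $D$ of vertices dominated by $z$. Suppose that some $x\in D$ is not central in $z^\perp$. We claim that $D$ contains every $y\in\{x,z\}^\perp$ that is not a twin of $x$ in $z^\perp$.

As $z^\perp$ has no factor $B_3$, Lemma~\ref{facts}(c) shows that $x$ is not central in $\{y,z\}^\perp$. So in $y^\perp$ the vertex $z$ dominates $x$ without being its twin. By the same lemma, either $y\in D$, or $[z]_y\cong B_3$ with $z$ short. In the latter case $\{y,z\}^\perp$ has a factor $B_2$, so $z$ has type $X=B_4$ and $y$ is long in $X$.

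Assume that this happens. The claim does hold for short $y$, and applying it at most twice puts all short vertices of $X$ into $D$. The core $X_y^\circ$ consists of two long and two short vertices of $X$. The long ones are twins in $\Gamma$ by Lemma~\ref{twins}, so they are the long neighbors of $z$ in $[z]_y$. The other two are then short in $[z]_y$ and are not dominated by $z$. This contradiction proves the claim.

By \eqref{types}, the non-central vertices of $z^\perp$ form a connected graph that is not complete. Repeated use of the claim now gives $D=z^\perp$, a twin being reached in two steps. So $\Gamma=\{z\}+z^\perp$ is a join, a contradiction.
\end{proof}

\begin{corollary}\label{neighbor}
Let $x$ be a hub. The central vertices of $x^\perp$ are the twins of $x$. For every other neighbor $y$ the following hold.
\begin{itemize}
\item The factor $[x]_y$ is proper and contains all twins of $x$.
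\item The graph $\{x,y\}^\perp$ has a unique proper factor $C$. Either the type of $y$ is irreducible with core $C$ at $x$, or $(C,y^\perp)$ is $(A_2,A_2^2)$ or $(A_3,A_1A_3^2)$.
\item If $C\neq B_2$, then $y$ is a hub.
\end{itemize}
\end{corollary}

\begin{proof}
The statements on twins follow from Lemma~\ref{domination}. The rest follows from \eqref{local}, \eqref{types} and Proposition~\ref{product}.
\end{proof}

\section{Recognition results}\label{results}

\subsection{Particular local graphs}

The graphs in the next proposition were classified by Blokhuis and Brouwer \cite{BB}. We include a proof for completeness.

\begin{proposition}\label{petersen}
A connected graph $\Gamma$ in which each local graph is $A_4$ or $A_2^2$ is one of $A_2^3$, $A_2A_4$, $\mathcal T$, $A_6$, $\mathcal P_{63}$, $\mathcal P_{65}$.
\end{proposition}

\begin{proof}
Call a vertex a P-vertex if its local graph is the Petersen graph $A_4$, and a K-vertex if it is $A_2^2=K_{3,3}$. A join has factors $A_2$ or $A_4$ and clique number $3$, so it is $A_2^3$ or $A_2A_4$. By Theorem~\ref{known}(b) we may thus assume that $\Gamma$ is not a join and has a K-vertex. Every edge lies in three triangles. For $u,v$ at distance $2$,
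\begin{equation}\label{mu}
\text{in $\{u,v\}^\perp$ the P-vertices have valency $1$ and the K-vertices valency $3$.}
\end{equation}

\emph{No two K-vertices are adjacent.} Suppose that $x_1^\perp=A+\{b_1,b_2,b_3\}$ and $b_1^\perp=A+\{x_1,x_2,x_3\}$, where $A=\{a_1,a_2,a_3\}$. By Lemma~\ref{absorb} we may assume that $a_1$ and $b_2$ are P-vertices. Then $b_2\not\perp x_2$, so all $a_i$ are P-vertices. For $j,k\in\{2,3\}$ let $c_i^{jk}$ be the unique common neighbor of $a_i,b_j,x_k$. The six vertices $c_i^{2k}$ form a hexagon in $b_2^\perp$, with $c_i^{22}$ opposite $c_i^{23}$. As $c_1^{2k}\not\perp a_2$, both $x_2$ and $x_3$ are P-vertices, and by symmetry so is $b_3$.

The graph $\{b_2,x_2\}^\perp$ consists of the $a_i$ and the $c_i^{22}$. By \eqref{mu}, an edge among the $c_i^{22}$ would force a triangle in $b_2^\perp$. So they are alternate vertices of the hexagon. By symmetry, $c_1^{jk}\perp c_i^{j'k'}$ whenever $i\neq1$ and $(j,k)$, $(j',k')$ differ in exactly one place. But then the edge $c_1^{22}c_1^{33}$ has the four common neighbors $a_1$, $c_2^{23}$, $c_3^{23}$, $c_2^{32}$, a contradiction.

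\emph{The vertices at distance $2$ from a K-vertex $x$.} Write $x^\perp=\{a_1,a_2,a_3\}+\{b_1,b_2,b_3\}$. The set $C$ of vertices at distance $2$ from $x$ is partitioned into nine cells, where cell $ij$ consists of the two common neighbors of $a_i,b_j$ other than $x$. Each row and each column of cells is a hexagon whose opposite pairs are the cells. Let $c\in C$ lie outside row $i$, and let $u$ be the neighbor of $c$ in row $i$ and in the column of $c$. Apply \eqref{mu} to $\{a_i,c\}^\perp\subseteq a_i^\perp$. This shows:
\begin{itemize}
\item[$(*)$] If $u$ is a P-vertex, it is the only neighbor of $c$ in row $i$. If $u$ is a K-vertex, the neighbors of $c$ in row $i$ are $u$ and the two row neighbors of $u$.
\end{itemize}

Suppose that $C$ contains a K-vertex. Its row neighbors are adjacent to its column neighbors, so by $(*)$ a row step followed by a column step leads to another K-vertex. Hence every cell contains a K-vertex, and only one, as K-vertices are non-adjacent. This and $(*)$ determine all edges in $C$, and they give each vertex of $C$ its full valency $6$ or $10$. So $\Gamma$ is uniquely determined and must be $\mathcal T$.

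\emph{The remaining case.} Now no two K-vertices are within distance $2$. By $(*)$, each $c\in C$ has four neighbors at distance $3$ from $x$. Each of these, say $d$, is adjacent to one row neighbor and one column neighbor of $c$. Its third neighbor $e=e(c,d)$ in $c^\perp$ is adjacent to the other row neighbor and the other column neighbor. So $d^\perp\cap C$ is an induced cycle alternating between rows and columns. It has length $4$ if $d$ is a K-vertex and length $6$ otherwise.

Since $d\perp e$, we may choose $d$ to be a P-vertex. Given any $c\in d^\perp\cap C$, number the rows and columns so that this hexagon starts at $c$ and runs through the cells $11,12,32,33,23,21$. In the Petersen graph $d^\perp$, the vertex $e$ is also adjacent to the vertex of the hexagon opposite $c$. So $e^\perp\cap C$ runs through $13,11,31$ and meets cell $33$. A hexagon through $13,11,31$ would continue $32,22,23$, so $e$ is a K-vertex. Varying $c$ gives three K-vertices in $d^\perp$, a contradiction.
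\end{proof}

The next proposition falls under the classification of Hall and Shult \cite{HS}. We give a direct argument for the case we need.

\begin{proposition}\label{etypes}
A connected graph $\Gamma$ in which each local graph is $A_7$ or $E_6$ is $A_9$ or $\mathcal N_6^+(3)$. No graph is locally $E_8$.
\end{proposition}

\begin{proof}
Suppose that $x,y$ are at distance $2$, with $x^\perp\cong A_7$ and $y^\perp\cong E_6$. A component of $\{x,y\}^\perp$ satisfies the hypothesis of Proposition~\ref{petersen} and embeds in $K(8,2)$. It is not $A_2^3$, which needs nine symbols. It has fewer than $25$ vertices, since otherwise its valencies would be at least $12$. So it is $A_2A_4$ or $A_6$. These have the eigenvalues $(3-\sqrt{129})/2$ and $-4$, whereas the least eigenvalue of $E_6$ is $-3$. This contradicts interlacing.

So vertices at distance $2$ have isomorphic local graphs. The complement of each local graph is connected and each edge lies in a triangle. Hence all local graphs are isomorphic, and by Theorem~\ref{known}(a) we may assume that $\Gamma$ is locally $E_6$.

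Call the $40$ subsystems $A_2^3$ of $E_6$ \emph{blocks}. In the local graph $K(6,2)$ at a vertex $u$ of $E_6$, each of the ten subgraphs $K_{3,3}$ has exactly two common neighbors besides $u$, and these nine vertices form a block. A vertex outside a subsystem $A_2$ is adjacent to one or all of its three vertices.

Fix $x\in\Gamma$. For $y$ at distance $2$, the graph $M(y)=\{x,y\}^\perp$ is locally $A_2^2$, so its components are blocks. Every vertex of $E_6$ has a neighbor in every block, so $M(y)$ is a single block, both in $x^\perp$ and in $y^\perp$. Thus every neighbor of $y$ has a neighbor in $M(y)$. Hence $\Gamma$ has diameter $2$, and $M(y)$ meets $M(y')$ whenever $y\perp y'$. Inspecting $v^\perp$ for $v\in x^\perp$, we see that each block of $x^\perp$ equals $M(y)$ for exactly two non-adjacent vertices $y$. We also see that the pairs belonging to two intersecting blocks are joined by a perfect matching. In particular $|\Gamma|=1+36+80=117$.

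Label each pair with $\pm1$. The matchings then attach signs to the edges of the nerve of the family of blocks. For three blocks through $v$, the product of the three signs depends only on $x^\perp$, because every automorphism of $\{x,v\}^\perp$ extends to an automorphism of $v^\perp$ fixing $x$. So the sign functions of two such graphs differ by a cocycle. If the nerve is simply connected, they differ by a relabeling, and $\Gamma\cong\mathcal N_6^+(3)$.

By the nerve theorem \cite[Theorem 10.6]{Bj}, the nerve is homotopy equivalent to the complex of all subsets of blocks. Any two vertices of $K(6,2)$ lie in a $K_{3,3}$, so $\{u,a,b\}$ is a simplex whenever $a,b\in u^\perp$. Any three vertices of $E_6$ have a common neighbor, as each of the parabolic subsystems $A_1^3$, $A_1A_2$, $A_3$ is orthogonal to a root. So the $1$-skeleton of the complex is complete and all its triangles are null-homotopic, as required.

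Finally, in a graph that is locally $E_8$, the common neighborhood of two vertices at distance $2$ is locally $E_6$. Then $E_8$ has an induced subgraph with $117$ vertices and valency $36$. This is impossible, as $E_8$ has $120$ vertices and valency $63$.
\end{proof}

\begin{proposition}\label{ffour}
No graph is locally $F_4$.
\end{proposition}

\begin{proof}
In $F_4$, adjacent vertices have four common neighbors if their roots have equal length, and two otherwise. A $4$-clique has four roots of one length or two of each length, and the second kind occurs.

In a graph that is locally $F_4$, call a triangle special if it has four common neighbors. Let $K$ consist of a vertex $x$ and a clique of the second kind in $x^\perp$. Each edge $xv$ of $K$ lies in a non-special triangle of $K$, so $K\setminus\{v\}$ is of the second kind in $v^\perp$. Thus each vertex of $K$ lies in exactly two special triangles of $K$. Their number would be $10/3$.
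\end{proof}

The method of the next proof is in the spirit of Weetman \cite{W}.

\begin{proposition}\label{hfour}
A connected graph that is locally $H_4$ has diameter at most $8$. There is one with $325$ vertices.
\end{proposition}

\begin{proof}
The roots of $H_4$ form the binary icosahedral group. So $H_4$ is the graph on $\mathrm{Alt}(5)$ in which $g\perp h$ if $g^{-1}h$ is an involution. By the character table its eigenvalues are $15,3,0,-5$. Evaluating the adjacency form on the indicator vector of a subgraph with $m$ vertices and minimum valency $t$ gives $mt\leqslant 3m+12m^2/60$, that is,
\begin{equation}\label{size}
m\geqslant5(t-3).
\end{equation}

An element $c$ of order $3$ or $5$ has, respectively, $3$ or $5$ common neighbors with $1$, namely the involutions inverting $c$. These are pairwise non-adjacent, and any two of them determine $\langle c\rangle$. So each such cyclic group accounts for $2$ elements and $3$ pairs of involutions, or for $4$ elements and $10$ pairs. It follows that if $C$ is a set of non-neighbors of a vertex $w$, and $t$ neighbors of $w$ have a neighbor in $C$, then
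\begin{equation}\label{pairs}
t(t-1)\geqslant3|C|.
\end{equation}

Now fix a vertex $x$ of a graph that is locally $H_4$. For $v$ at distance $i$ from $x$, let $C(v)$ be the set of its neighbors at distance $i-1$, and let $m_i$ be the least size of such a set. For $i=2$ the graph $C(v)$ is triangle-free with valencies at least $3$, so $m_2\geqslant6$. Let $w$ be at distance $i+1$ and $v\in C(w)$. Apply \eqref{pairs} in $v^\perp$ to $w$ and $C(v)$. It shows that the valency $t$ of $v$ in $C(w)$ satisfies $t(t-1)\geqslant3m_i$. With \eqref{size} we obtain successively
\[
m_3\geqslant10,\quad m_4\geqslant15,\quad m_5\geqslant25,\quad m_6\geqslant35,\quad m_7\geqslant40,\quad m_8\geqslant45 .
\]
A vertex of $H_4$ has only $44$ non-neighbors, so there is no vertex at distance $9$.

For the example take the well-known orthogonality graph on the $325$ points of $\mathbb F_5^5$ spanned by vectors of norm $1$ for the standard form. The space perpendicular to such a point is isometric to the $2\times2$ matrices with the determinant. So the local graph has vertex set $\mathrm{PSL}_2(5)\cong\mathrm{Alt}(5)$, with $g\perp h$ when $g^{-1}h$ has trace $0$, that is, order $2$.
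\end{proof}

\subsection{Proof of the Main Theorem}

By Lemma~\ref{join} we may assume that $\Gamma$ has more than one vertex and is not a join. Suppose first that there is a hub $x$. We go through the types \eqref{types}, in each case assuming that the earlier ones do not occur in $\Gamma$. Throughout, $y$ is a non-central vertex of $x^\perp$, and we use Corollary~\ref{neighbor} together with \eqref{local}.

\medskip\noindent
\emph{Case 1: the type $X$ of $x$ is $A_n$ with $n\geqslant5$, $E_6$, $E_7$, $E_8$, $F_4$ or $H_4$.}
As $X$ has no twins, no vertex of $X$ has a twin in $\Gamma$. So $y$ is a hub whose local graph has no central vertex. Thus $y^\perp$ is irreducible with core $X_y$. It is not $D_6$, since $X_y\ne D_4$. It is no other $D_m$ and no $B_m$, since Lemma~\ref{twins} would put twins of $\Gamma$ into $X_y$. Hence $y^\perp\cong X$ or $\{X,y^\perp\}=\{A_7,E_6\}$. In particular $x$ has no twin, and $x^\perp=X$.

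By connectivity, either $\Gamma$ is locally $X$ or each local graph is $A_7$ or $E_6$. Theorem~\ref{known}(a),(c) and Propositions~\ref{etypes}, \ref{ffour} and \ref{hfour} finish this case.

\medskip\noindent
\emph{Case 2: the type is $A_4$ or $A_2^2$.}
Then $y$ also has one of these types. Since $[x]_y$ has no twins, neither has $x$. By connectivity each local graph is $A_4$ or $A_2^2$, and Proposition~\ref{petersen} applies.

\medskip\noindent
\emph{Case 3: the type is $D_n$ with $n\geqslant5$, or $A_3^2$, in which case we put $n=5$.}
The types $A_5$ and $E_7$ do not occur, so every neighbor of $x$ falls under this case with the same $n$. Hence so does every vertex. The number of central vertices of $\{x,y\}^\perp$ exceeds that of $x^\perp$ by one, and likewise that of $y^\perp$. So all vertices have the same number $a$ of twins. The twins of $x$ lie in $[x]_y$, so $a\leqslant1$.

If $a=0$, then Lemma~\ref{twins} and Proposition~\ref{product} give $n=6$, and $\Gamma\cong E_7$ by Theorem~\ref{known}(d). If $a=1$, then $\Gamma=\Lambda[K_2]$, where $\Lambda$ is connected and not a join. Each local graph of $\Lambda$ is $A_{n-1}$, or possibly $A_2^2$ if $n=5$. By Theorem~\ref{known} and Proposition~\ref{petersen}, $\Gamma$ is $D_{n+2}$ or one of the five doubles in Table~\ref{exceptions}.

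\medskip\noindent
\emph{Case 4: the type is $B_n$ with $n\geqslant4$.}
A short vertex $s$ of this factor is a hub without a twin. As the type $F_4$ does not occur, $s^\perp$ is $B_n$ or $B_{n+1}$. So, changing $n$ if necessary, there are vertices with local graph $B_n$. Call them white. Call a vertex black if it has local graph $A_1B_{n-1}$ and a white neighbor.

Let $x$ be white. If $s$ is short in $x^\perp$, then $\{x,s\}^\perp$ has no central vertex, so $s$ is white. If $y$ is long in $x^\perp$, then by Lemma~\ref{twins} it has a twin $y'$ in $\Gamma$. Thus $y^\perp=\{y'\}+Y$ with $Y$ irreducible and $Y_x\cong B_{n-2}$. Hence $Y\cong B_{n-1}$, the vertex $x$ is short in $Y$, and $y$ is black.

The $(n-2)(n-3)$ vertices of $Y_x$ that are long in $x^\perp$ form twin pairs of $\Gamma$. They are therefore long in $Y$, and by their number they are all the long neighbors of $x$ in $Y$. So a neighbor of $x$ in $Y$ is white if it is short in $Y$ and black if it is long in $Y$. This applies to every white vertex of $Y$ in place of $x$. The short vertices of $Y$ form a clique, and each long vertex has a short neighbor. Hence all short vertices of $Y$ are white and all long ones are black.

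By connectivity every vertex of $\Gamma$ is white or black, and the colored local graphs are those of $B_{n+1}$. Theorem~\ref{known}(e) gives $\Gamma\cong B_{n+1}$.

\medskip\noindent
\emph{The locally chordal case.}
Suppose that $\Gamma$ has no hub, and let $x$ be any vertex. Among $x$ and the vertices dominating it, choose $z$ of largest valency. Then the central vertices of $z^\perp$ are twins of $z$. As $z$ is not central in $\Gamma$, it fails to dominate some neighbor $y$. Then $z$ and its twins lie in the proper factor $[z]_y$, where a class of twins has at most four vertices. So $z^\perp=A_1^aX$ with $a\leqslant3$ and $X$ thin or $B_3$. The graph $x^\perp$ is either isomorphic to $z^\perp$ or equal to $A_1^{a+1}X_x$. In both cases the rank is at most $7$.

\medskip
The local graphs in Table~\ref{exceptions} also have rank at most $7$, which proves the statement on rank $8$. Finally, take any connected triangle-free cubic graph other than $K_{3,3}$ and replace each vertex by four twins. The result is locally $A_1^3D_4$. It is not a join, so by \eqref{local} it is not a reflection graph. \qed

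\section{Application to individual reflection graphs}

\begin{lemma}\label{alike}
Let $\Delta,\Delta'$ be reflection graphs that are locally like each other and not locally chordal. Then $\Delta\cong\Delta'$ or $\{\Delta,\Delta'\}=\{A_7,E_6\}$. No reflection graph is locally $E_6$ or locally $H_4$.
\end{lemma}

\begin{proof}
For irreducible graphs both statements are read off from \eqref{local}.

A join $\Delta$ can be recovered from its set of local graphs as follows. Let $X$ be a largest factor occurring in any local graph. It is a largest factor of $\Delta$. The local graphs with the fewest factors isomorphic to $X$ are those at the vertices of such factors. The largest of them is $\Delta$ with one copy of $X$ replaced by the largest local graph of $X$. This settles the case of two joins.

It remains to consider a join $\Delta$, not locally chordal, in which each local graph has just one proper factor. Then $\Delta$ has a non-chordal factor $X$, and the local graph at a vertex of $X$ shows that $\Delta=A_1^aX$ with $a\geqslant1$. So $\Delta$ has at least two different local graphs. If it were locally like an irreducible graph, that graph would be some $B_n$, and $X=B_{n-1}$. But then $\Delta$ has three different local graphs, while $B_n$ has two.
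\end{proof}

Comparing sizes, we see in particular that no graph of Table~\ref{exceptions} is a reflection graph.

\begin{proof}[Proof of Corollary~\ref{recognition}]
If $\Delta$ is not locally chordal, the claim follows from the Main Theorem, Lemma~\ref{alike} and Table~\ref{exceptions}. By \eqref{local} and Lemma~\ref{facts}(d), the other connected reflection graphs are $A_1^a$, for which the claim is trivial, and those treated below.

For $B_4$ and $F_4$, infinitely many finite examples are given in \cite[Corollary 11 and Remark 12]{GHS}.

Let $\Delta$ be $A_4$, $A_5$, $D_5$, $D_6$, $H_4$ or a join of two thin graphs. Identifying twins yields a graph $\Lambda$ in which each local graph is a disjoint union of at least two cliques. The incidence graph of vertices and maximal cliques of $\Lambda$ contains a cycle and has girth at least $8$. It therefore has connected covers of every finite degree. In such a cover, join two vertices lying over vertices of $\Lambda$ if they have a common neighbor. Restoring the twins gives a connected graph locally like $\Delta$.

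Let $\Delta=A_1^aX$ with $a\geqslant1$ and $X=kK_b$ thin. If $a\leqslant b$, choose a clique of $a$ vertices with complete local graphs and glue $k-1$ new cliques of size $a+b$ along it. This preserves the set of local graphs and can be repeated indefinitely. It also covers $B_3$, which is locally like $A_1B_2$. For $A_1B_3$, repeatedly glue a $4$-clique along an edge whose ends have complete local graphs.

Finally, let $\Delta=A_1^aX$, where either $X=kK_b$ and $a>b$, or $X=B_3$ and $a\geqslant2$. Let $\Gamma$ be connected and locally like $\Delta$, and take $z$ with $z^\perp\cong A_1^{a-1}X$. If $z$ is central in $\Gamma$, then $\Gamma\cong\Delta$. Suppose that $z$ fails to dominate a neighbor $y$. As $z$ has maximal valency, its twin class has size $a$, and this class lies in the proper factor $[z]_y$. For $X=kK_b$ this contradicts $a>b$.

For $X=B_3$ the factor $[z]_y$ is $B_2$ or $B_3$. So $a=2$ and $\{y,z\}^\perp$ is complete, which means that $y$ is long in $z^\perp$. Consequently $z$ dominates all short vertices of $z^\perp$, in particular the short neighbor $s$ of $y$. As $\{y,z\}^\perp$ is complete, $s$ is a third member of the twin class of $z$ in $[z]_y$. This is impossible in $B_2$ and $B_3$.
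\end{proof}

\end{document}
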